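\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PPL}{PPL}
\newcommand{\id}{\mathrm{id}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\RR}{\mathcal R}

\begin{document}
\begin{frontmatter}

\title{Decompositions to palindromes and computations in automatic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prefix palindromic length $\PPL_w(N)$ of an infinite word $w$ is the least number of palindromes whose concatenation is the prefix of $w$ of length $N$. We show that shortest decompositions to palindromes can simulate Turing machines, even in a uniformly recurrent $2$-automatic binary word. We deduce that it is undecidable whether the prefix palindromic length of such a word is a $2$-regular sequence. We also prove that every context-sensitive language can be read off from the prefix palindromic length of such a word. In particular, for one fixed automatic word $w$, deciding whether $\PPL_w(N)\leq Q$ is PSPACE-complete.
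\end{abstract}

\end{frontmatter}

\section{Introduction}
Numeration systems are the standard tool for describing the factors of a self-similar word. If a word is $k$-automatic, then the ends of its palindromic factors are recognized by a finite automaton reading them in base $k$. Its first-order properties are decidable, and its usual counting functions are $k$-regular, that is, given by products of matrices indexed by digits \cite{a_sh,crs}. In this paper we determine how far this picture extends to decompositions to palindromes.

The {\it palindromic length} $\PL(U)$ of a finite word $U$ is the least number of palindromes with product $U$. For an infinite word $w$, we write $\PPL_w(N)$ for the palindromic length of its prefix of length $N$. Frid, Puzynina and Zamboni \cite{fpz} conjectured that $\PPL_w$ is unbounded unless $w$ is ultimately periodic. Frid \cite{frid} proved this for Sturmian words by following how a palindrome changes the digits of a position in an extended Ostrowski numeration system. The general case is due to Rukavicka \cite{ruk}.

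The digit approach suggests that $\PPL_w(N)$ could be found exactly from the digits of $N$. This has been done for the Thue--Morse word \cite{tm} and the Sierpinski word \cite{bfs}, and the resulting sequences are regular. Frid, Laborde and Peltom\"aki \cite{flp} proved regularity for all automatic words with finitely many palindromic factors. They conjectured that it fails for the period-doubling word and, in the Fibonacci numeration system, for the Fibonacci word. Khaziev and Kuptsov \cite{kk} have just proved the latter conjecture. The general problem behind these works is the following.

\begin{question}\label{q}
Which automatic words have a regular prefix palindromic length? When it is not regular, can $\PPL_w(N)$ still be computed efficiently from the digits of $N$?
\end{question}

We show that no algorithm answers the first part of the question: regularity of $\PPL_w$ is exactly as hard as the halting problem (Theorem \ref{t:reg}). As for the second part, the languages defined by comparing $\PPL_w$ at two lengths with prescribed digits are exactly the context-sensitive ones (Theorem \ref{t:cs}). Hence there is an automatic word for which no method computes $\PPL_w(N)$ in time polynomial in $\log N$, unless $\mathrm P=\mathrm{PSPACE}$ (Corollary \ref{c:pspace}). All of this holds for $2$-automatic words which are binary and uniformly recurrent. The words are built for the purpose, and we claim nothing about any classical word.

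For comparison, Krenn and Shallit \cite{ks} found undecidable problems about general regular sequences, and an automatic word with non-regular abelian complexity was recently given in \cite{arrss}. Encoding a machine by paths in a graph recognized by an automaton is classical, as is reducing from the regularity of its set of reachable configurations; see, e.g., \cite{cm}. Our difficulty is that the graph cannot be chosen freely. Its edges are {\it all} the palindromes of one word, any two vertices are connected, and every factor recurs with bounded gaps. We store the memory of the machine as a position in a Zimin word, and arrange that an incorrect computation costs an extra palindrome.

Section \ref{s:2} contains notation and two general lemmas. In Section \ref{s:3} we introduce finite words, called channels, whose shortest decompositions realize prescribed relations, and in Section \ref{s:4} we combine them to simulate a machine. Section \ref{s:5} puts all the channels into one automatic word and treats the complexity of $\PPL_w$. Regularity is the subject of Section \ref{s:6}.

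\section{Notation and the graph of palindromes}\label{s:2}
The {\it positions} of a word $W=W[1]\cdots W[n]$ are $0,\ldots,n$. We put $W(i..j]=W[i+1]\cdots W[j]$ and denote the reversal of $W$ by $W^R$. An infinite word is {\it uniformly recurrent} if each of its factors occurs with bounded gaps.

A sequence is {\it $k$-automatic} if a finite automaton with output computes its $N$th term from the base-$k$ digits of $N$. An integer-valued function on words is {\it rational} if it has the form $x\mapsto \mathbf v\mu(x)\mathbf v'$, where $\mu$ is a morphism to square matrices and $\mathbf v,\mathbf v'$ are vectors. A sequence is {\it $k$-regular} if its $N$th term is a rational function of the string of base-$k$ digits of $N$. We use the following standard facts \cite{a_sh,br}. Both notions are unchanged when $k$ is replaced by a power of $k$. Uniform morphisms preserve automaticity. Partial sums and arithmetic subsequences of regular sequences are regular. Rational functions are closed under differences and pointwise products, their equality is decidable, and those with finitely many values are computed by finite automata.

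Let $\Gamma(W)$ be the undirected graph on the positions of $W$ in which $i<j$ are adjacent when $W(i..j]$ is a palindrome. We denote its distance by $d_W$. A function on positions is {\it Lipschitz} if it changes by at most $1$ along every edge. The next lemma is a form of an inequality of Saarela \cite[Lemma 6]{saarela}.

\begin{lemma}\label{l:dist}
For $i\leq j$ we have $d_W(i,j)=\PL(W(i..j])$.
\end{lemma}
\begin{proof}
Among the shortest paths from $i$ to $j$, take one for which the total length of the palindromes is least. It suffices to show that it is monotone. Otherwise it has consecutive vertices $x,y,z$, in this or the opposite order, with $z$ strictly between $x$ and $y$. Put $z'=x+y-z$. The factor between $x$ and $z'$ is the mirror image of the palindrome between $z$ and $y$. The factor between $z'$ and $z$ is a proper central factor of the palindrome between $x$ and $y$. So, replacing $y$ by $z'$ contradicts the choice of the path.
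\end{proof}

In particular, distances in a factor do not depend on the surrounding word.

Now let $h$ be a morphism sending different letters to different non-empty palindromes, called {\it blocks}. The {\it boundaries} of $h(v)$ are the positions $|h(v(0..i])|$.

\begin{lemma}\label{l:blocks}
Suppose that
\begin{itemize}
\item[(i)] if a boundary lies strictly inside an occurrence of a palindrome in $h(v)$, then its mirror image in this occurrence is a boundary;
\item[(ii)] if $X$ is a common prefix of two different blocks and $XX'$ is one of them, then $\PL(X')>\PL(X)$.
\end{itemize}
Put $f(i)=\PL(v(0..i])$. Then, whenever $h(v[i+1])=XX'$, we have
\begin{equation}\label{e:blocks}
\PL\bigl(h(v(0..i])X\bigr)=\min\{f(i)+\PL(X),\ f(i+1)+\PL(X')\}.
\end{equation}
In particular, $\PL(h(v(0..i]))=f(i)$.
\end{lemma}
\begin{proof}
The right side defines a function $\varphi$ on the positions of $h(v)$, equal to $f(i)$ at the $i$th boundary. Since $h$ preserves palindromes, Lemma \ref{l:dist} gives the inequality $\leq$. For the opposite one, it suffices to check that $\varphi$ is Lipschitz. Along an edge within one block, both terms of the minimum change by at most $1$.

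Consider any other edge $p<q$, and let the boundaries strictly between $p$ and $q$ have numbers $i,\ldots,j$. By (i), the possibly empty word $v(i..j]$ is a palindrome, so $|f(i)-f(j)|\leq1$. The factor $X$ between the $j$th boundary and $q$ is a prefix of both $h(v[j+1])$ and $h(v[i])$. If these blocks are equal, then also $|f(i-1)-f(j+1)|\leq 1$, and each term defining $\varphi(p)$ is within $1$ of the mirror term defining $\varphi(q)$. If they are different, (ii) gives $\varphi(p)=f(i)+\PL(X)$ and $\varphi(q)=f(j)+\PL(X)$. In both cases, $|\varphi(p)-\varphi(q)|\leq 1$.
\end{proof}

\section{Channels and their properties}\label{s:3}
Until Section \ref{s:5} the alphabet is infinite. It consists of letters $a_0,a_1,\ldots$ and of {\it auxiliary} letters. In each construction below, $s,s',s'',s_1,\ldots$ denote distinct new auxiliary letters.

The {\it Zimin words} are the palindromes $Z_0=\varepsilon$ and $Z_{m+1}=Z_ma_mZ_m$. We identify the $2^m$ positions of $Z_m$ with their $m$-bit binary representations. The mirror image of a position $x$ is then its bitwise complement $\bar x$. For a function $E$ on these positions, we put $\bar E(x)=E(\bar x)$.

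\begin{definition}
An {\it $m$-channel of delay} $t\geq 1$ is a word $W$ which starts and ends with $Z_m$, contains no $a_j$ with $j\geq m$, and satisfies
\[d_W(x,y^{\out})\geq t\quad\text{for all }x,y\in\{0,1\}^m.\]
Here $x$ is a position of the prefix $Z_m$, called the {\it entrance}, and $y^{\out}$ is the position $y$ of the suffix $Z_m$, called the {\it exit}. The {\it relation} $R(W)$ is the set of pairs $(x,y)$ for which equality holds.
\end{definition}

We compose relations from left to right. A relation is {\it self-complementary} if it is invariant under $(x,y)\mapsto(\bar x,\bar y)$. For a Lipschitz function $E$ on the entrance of $W$, we put
\[W[E](p)=\min_x\,\{E(x)+d_W(x,p)\}.\]
This is a Lipschitz extension of $E$ to all positions of $W$. Its restriction to the exit is called its {\it exit function}. These functions will be needed in Section \ref{s:6}.

\begin{proposition}\label{p:concat}
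Let $U$ and $W$ be $m$-channels of delays $t_U$ and $t_W$.
\begin{itemize}
\item[(a)] The word $W'=Z_m\,s\,W$ is an $m$-channel of delay $t_W+1$ with relation $\{(\bar x,y):(x,y)\in R(W)\}$. The function $W'[E]$ equals $W[\bar E]+1$ on $W$.
\item[(b)] The word $U*W=U\,s\,Z_m\,s'\,W$ is an $m$-channel of delay $t_U+t_W+2$ with relation $R(U)R(W)$. If $F$ is the exit function of $U[E]$, then $(U*W)[E]$ equals $U[E]$ on $U$, equals $\bar F+1$ on the middle $Z_m$, and equals $W[F]+2$ on $W$.
\end{itemize}
\end{proposition}
\begin{proof}
Each new letter occurs once. So, a palindrome containing it is centered at it, and cannot extend beyond the two adjacent copies of $Z_m$. Thus the edges passing over this letter are exactly those joining a position $x$ of the left copy to the position $\bar x$ of the right one. By Lemma \ref{l:dist} we may consider only monotone paths, and such a path uses one of these edges for each new letter it passes. The delays and relations follow. So do the formulas, since moving inside $Z_m$ does not improve the value of a Lipschitz function.
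\end{proof}

The next construction is the central one. It sends $m$ bits through a given channel and preserves one more bit, however long that channel is.

\begin{proposition}\label{p:lift}
Let $W$ be an $m$-channel of delay $t$ with a self-complementary relation. Then its {\rm lift}
\[W^+=Z_m\;a_m\;W'\;a_m\;(W')^R\;a_m\;W'\;a_m\;Z_m\]
is an $(m+1)$-channel of delay $t+2$ with relation
\[\id\times R(W)=\{(bx,by): b\in\{0,1\},\ (x,y)\in R(W)\}.\]
\end{proposition}
\begin{proof}
The four letters $a_m$ cut $W^+$ into parts numbered $0,\ldots,4$. We regard part $0$ as a suffix and part $4$ as a prefix of $(W')^R$. A position of $W^+$ is then a pair $(i,p)$, where $i$ is the part and $p$ is the corresponding position of $W'$, the even parts being read backwards. The entrance positions $0x$ and $1x$ are $(0,\bar x)$ and $(1,x)$. The exit positions $0y$ and $1y$ are $(3,y^{\out})$ and $(4,\bar y^{\,\out})$.

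The word $W'$ is not a palindrome, because its only letter $s$ is not central. Hence a palindrome containing $a_m$ is centered at some $a_m$. Conversely, $W^+$ is a factor of the periodic word with period $a_mW'a_m(W')^R$, which is symmetric about each $a_m$. So, the edges between different parts are exactly those joining $(i,p)$ to $(j,p)$ with $i-j$ odd. The edges inside a part are edges of $\Gamma(W')$.

Let $\delta(i,j)$ be $0$ if $i=j$, $1$ if $i-j$ is odd, and $2$ otherwise. We claim that for $i\in\{0,1\}$ and $x$ in the entrance of $W'$,
\begin{equation}\label{e:lift}
d_{W^+}\bigl((i,x),(j,p)\bigr)=\delta(i,j)+d_{W'}(x,p).
\end{equation}
The inequality $\geq$ holds since every edge changes only one coordinate. To attain it when $j\leq 3$, go first to $(j,x)$ and then move inside part $j$. When $j=4$, go through $(1,x)$ and $(1,p)$.

We have $\delta(0,3)=\delta(1,4)=1$ and $\delta(0,4)=\delta(1,3)=2$. By Proposition \ref{p:concat}(a), every distance from the entrance to the exit is therefore at least $t+2$. Equality holds exactly for the pairs $(0x,0y)$ with $(x,y)\in R(W)$ and the pairs $(1x,1y)$ with $(\bar x,\bar y)\in R(W)$.
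\end{proof}

\begin{example}
A single auxiliary letter $c$ is a $0$-channel of delay $1$. With $a=a_0$, its lift is $ascacsasca$, with entrance $\{0,1\}$ and exit $\{9,10\}$. The decompositions $(ascacsa)(s)(c)$ and $(s)(c)(acsasca)$ lead from $0$ to $9$ and from $1$ to $10$. To go from $0$ to $10$ or from $1$ to $9$, we need four palindromes.
\end{example}

The {\it inflation} $v^{\langle m\rangle}$ of a word $v$ is obtained by replacing each $a_j$ by $a_{m+j}$ and then inserting $Z_m$ at every position of $v$. Note that $Z_r^{\langle m\rangle}=Z_{m+r}$. We denote by $(i,q)$ the position $q$ of the copy of $Z_m$ inserted at $i$.

\begin{proposition}\label{p:infl}
Let $v$ be an $r$-channel of even delay $t$. Then $v^{\langle m\rangle}$ is an $(m+r)$-channel of delay $t$ with relation $R(v)\times\id$. Moreover,
\begin{equation}\label{e:infl}
v^{\langle m\rangle}[E](j,q)=\min_i\min\{E(i,q)+d^0(i,j),\ E(i,\bar q)+d^1(i,j)\},
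\end{equation}
where $i$ runs over the entrance of $v$, and $d^0$ and $d^1$ are the least lengths of even and of odd walks in $\Gamma(v)$, possibly infinite.
\end{proposition}
\begin{proof}
The reflection of a palindrome permutes the letters that come from $v$. So, an edge either lies in one copy of $Z_m$, or joins $(i,q)$ to $(j,\bar q)$ for an edge $\{i,j\}$ of $\Gamma(v)$; and all such pairs are edges. A path from the entrance to the exit uses at least $t$ edges of the second kind. If its length is $t$, it preserves $q$, since $t$ is even. This gives the relation.

Since $q\mapsto\bar q$ is an automorphism of $\Gamma(Z_m)$, all edges of the first kind can be moved to the beginning of a path. There they are useless, because $E$ is Lipschitz. This gives \eqref{e:infl}.
\end{proof}

\begin{proposition}\label{p:any}
Every relation $\Theta$ on $\{0,1\}^r$, $r\geq 1$, is the relation of an $r$-channel of even delay in which some auxiliary letter occurs exactly once.
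\end{proposition}
\begin{proof}
For each $m\geq 1$ we build three kinds of $m$-channels of even delay. Note that $*$ and lifting keep delays even.

{\it Flipping a bit.} The channel $Z_msZ_m$ has delay $1$ and complements all bits. Hence $(Z_msZ_m)*(Z_{m-1}s'Z_{m-1})^+$ has delay $6$ and flips the first bit only. Lifting such channels, we can flip any one bit.

{\it Forgetting a bit.} Let $F=Z_{m-1}(a_{m-1}Z_{m-1})^3$. By the description of edges in the previous proof, $F$ has delay $1$ and relates $bq$ to $b'\bar q$ for all bits $b,b'$, and to nothing else. So, $F'$ has delay $2$ and replaces the first bit by an arbitrary one. Lifting such channels, we can forget any one bit.

{\it Testing.} Let $Z^-$ be $Z_m$ without its last letter, and let
\[C=Z_m\,s\,Z^-\,s'\,(Z^-)^R\,s''\,Z_m.\]
A path from the entrance to the exit needs one edge centered at each of $s,s',s''$. These edges alone lead from $x$ to $\bar x^{\,\out}$, and they exist exactly when $\bar x\neq 1^m$. So, $C'$ has delay $4$, and its relation is the identity on the strings other than $1^m$. With flips before and after it, we can exclude any given string instead. Composing, we obtain the identity restricted to any given set.

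Now take $m=2r$ and write strings as $zx$ with $|z|=|x|=r$. Forget $z$, test that $z=x$, forget $x$, test that $(z,x)\in\Theta$, and forget $z$. The resulting channel $U$ relates $zx$ to $z'y$ exactly when $(x,y)\in\Theta$. Consider
\[Z_r\,s_1\,Z_r\,s_2\,U\,s_3\,Z_r\,s_4\,Z_r.\]
As in Proposition \ref{p:concat}, a monotone path through this word uses one edge centered at each $s_i$. The first two lead from $x$ to the entrance position $0^rx$ of $U$. The last two lead from the exit position $1^ry$ of $U$ to $y^{\out}$. So, the delay increases by $4$ and the relation is $\Theta$. It remains to rename $a_r,\ldots,a_{2r-1}$ as new auxiliary letters.
\end{proof}

\section{Channels and computations}\label{s:4}
A {\it machine} consists of a finite alphabet $\Sigma$ with a blank symbol $0$, an initial symbol $\sigma$, and rules, each replacing a two-letter word by a two-letter word. Its tape has cells $\ldots,2,1,0$, almost all of them blank. A {\it step} applies a rule to two adjacent cells, or writes $\sigma$ in cell $0$ if that cell is blank. Let $\RR$ be the set of configurations reachable from the blank tape. A nondeterministic Turing machine with a one-sided tape takes this form when its state is written in the scanned cell.

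Fix a machine and a large enough $K\geq2$. We identify $\Sigma$ with a set of $K$-bit strings starting with $0$, so that the blank is $0^K$ and the string $J=0^{K-1}1$ is not in $\Sigma$. Put $G_n=Z_{Kn}$. A position of $G_n$ is a string of $n$ cells, and so we regard configurations as positions, ignoring leading blanks.

Let $\Theta$ be the least reflexive self-complementary relation on strings of two cells which contains the rules and relates every string $zJ$ to every string. The symbol $J$ will ensure that an arbitrary configuration costs at most one extra palindrome. By Proposition \ref{p:any}, choose a $2K$-channel $v$ with relation $\Theta$. Choose in the same way a $K$-channel $A_1$ whose relation is the least reflexive self-complementary one containing $(0,\sigma)$.

Given the $Kn$-channel $A_n$, let $B_n$ be obtained by lifting it $K$ times. Let $T_n$ be $v^{\langle K(n-1)\rangle}$, written with new auxiliary letters. With $M=2^K$, we define the $K(n+1)$-channel
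\[A_{n+1}=\underbrace{(B_n*T_n)*\cdots*(B_n*T_n)}_{M}.\]
By Section \ref{s:3}, the relations $R_n=R(A_n)$ satisfy
\begin{equation}\label{e:R}
R_{n+1}=\bigl((\id\times R_n)(\Theta\times\id)\bigr)^M,
\end{equation}
where $\Theta$ acts on cells $n$ and $n-1$. So, they are reflexive and self-complementary, and the construction can be continued. The delays $t_n$ of $A_n$ satisfy $t_{n+1}=Mt_n+\tau$ for a constant $\tau>0$.

\begin{proposition}\label{p:comp}
\begin{itemize}
\item[(a)] If $x\in\RR$ and $(x,y)\in R_n$, then $y\in\RR$.
\item[(b)] If $y$ is reachable using only $m\geq1$ cells and $n\geq 2m$, then $(0,y)\in R_n$.
\item[(c)] In each of the channels $B_n*T_n$ and $A_{n+1}$, $n\geq1$, the distance from $0$ to any exit position exceeds the delay by at most $1$.
\end{itemize}
\end{proposition}
\begin{proof}
Neither the pairs involving $J$ nor the complemented pairs can change a string over $\Sigma$. So, on such strings $R_n$ only performs steps of the machine, which gives (a).

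By \eqref{e:R} and reflexivity, $R_m$ contains every step within $m$ cells, and $R_n$ contains $\id\times (R_m)^{M^{n-m}}$. There are $M^m$ strings of $m$ cells, which gives (b).

For (c), note that position $1$ is adjacent to $0$ and is the string $0\cdots0J$. We show by induction that both relations relate it to every string. Indeed, $\id\times R_n$ takes it to a string with $J$ in cell $n-1$ and anything we wish in the cells to the right. This follows from reflexivity if $n=1$, and from the induction hypothesis otherwise. Then $\Theta$ fills cells $n$ and $n-1$ arbitrarily.
\end{proof}

We also record the shape of the words. The letters $a_{Kn},\ldots,a_{Kn+K-1}$, and the auxiliary letters introduced in passing from $A_n$ to $A_{n+1}$, have {\it level} $n$. The auxiliary letters of $A_1$ have level $0$. Thus $A_n$ and $G_n$ contain only letters of levels less than $n$. The construction is the same for all $n\geq 1$. So, the letters of level $n\geq1$ can be written as $c_n$, where the {\it name} $c$ runs over a fixed finite set, and
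\begin{equation}\label{e:pattern}
A_{n+1}=X_0\,z_1\,X_1\cdots z_r\,X_r\qquad(n\geq1).
\end{equation}
Here each {\it piece} $X_i$ is $A_n$, $A_n^R$ or $G_{n-1}$, and each $z_i$ is a letter of level $n$ or a letter $a_j$ of level $n-1$. The number $r$, the kinds of the pieces, and the names and relative levels of the $z_i$ do not depend on $n$. Similarly, $G_{n+1}$ consists of $M$ copies of $G_n$ separated by letters of level $n$.

\section{Computations in automatic words}\label{s:5}
The aim of this section is the following theorem.

\begin{theorem}\label{t:sim}
Given a machine, one can construct a uniformly recurrent $2$-automatic binary word $w$, a power $k$ of $2$, positive integers $\ell$ and $\alpha<k$, and an injective map $e:\{0,1\}^K\to\{0,\ldots,k-1\}$ with $e(0)=0$, such that for every string $y=y_{n-1}\cdots y_0$ of $n\geq 2$ cells,
\begin{equation}\label{e:main}
\PPL_w\Bigl(\ell\alpha k^n+\ell\sum_{j<n}e(y_j)k^j\Bigr)=
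\begin{cases}t_n+2&\text{if }(0,y)\in R_n,\\ t_n+3&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

To prove it, we replace each letter of level $n\geq 2$ by a palindrome which contains the image of $A_n$. This makes the alphabet finite and makes all the channels recur. Automaticity will come from a variant of Cobham's description of automatic words by uniform morphisms \cite[Theorem 6.3.2]{a_sh}.

\begin{proposition}\label{p:auto}
Let $\mathcal X$ be a finite set of sequences $X=(X_n)$ of words over a finite alphabet. Suppose that for each $X\in\mathcal X$ and all large $n$ we have $|X_n|+1=\ell_Xk^n$ with a constant $\ell_X>0$, and
\[X_{n+1}=X^{(0)}_{n-i_0}\,z_1\,X^{(1)}_{n-i_1}\cdots z_p\,X^{(p)}_{n-i_p},\]
where $p$, the letters $z_j$, the sequences $X^{(j)}\in\mathcal X$ and the integers $i_j\geq0$ depend only on $X$. If the words of one of these sequences are prefixes of an infinite word, then that word is $k$-automatic.
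\end{proposition}
\begin{proof}
Adding shifted sequences and renumbering, we may assume that all $i_j$ are $0$, that the hypotheses hold for all $n\geq0$, and that each $\ell_X$ is an integer greater than $1$. For a letter $z$ and $0\leq i<\ell_X$, let $(X,z,i)_n$ be the factor $(X_nz)(ik^n..(i+1)k^n]$. By the recurrences, $(X,z,i)_{n+1}$ is a product of $k$ words of the form $(X',z',i')_n$, and the $k$ triples do not depend on $n$.

Take the triples as states. Let the digits $0,\ldots,k-1$ lead to these $k$ triples in order, and let the output of a state be the letter $(X,z,i)_0$. Started at $(X,z,0)$ and given $n$ digits representing $N$, this automaton outputs $X_n[N+1]$.
\end{proof}

\noindent{\it Lengths of blocks.} We want a morphism $h$ such that
\begin{equation}\label{e:len}
|h(G_n)|=k^n-1,\qquad |h(A_n)|=\alpha k^n-1,\qquad |h(c_n)|=\lambda_ck^n+1.
\end{equation}
In a product of the form \eqref{e:pattern}, the quantity $|h(\cdot)|+1$ is the sum of the numbers $|h(X_i)|+1$ and $|h(z_i)|-1$. So, the first two equalities pass from $n$ to $n+1$ provided that
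\begin{equation}\label{e:lambda}
k=M+\sum\lambda_c,\qquad \alpha k=\sum_{i=0}^r\xi_i+\sum_{i=1}^r\eta_i.
\end{equation}
The first sum is over the $M-1$ occurrences of letters of level $n$ in $G_{n+1}$. In the second equation, $\xi_i=1/k$ if $X_i=G_{n-1}$, and $\xi_i=\alpha$ otherwise. Also, $\eta_i=\lambda_c$ if $z_i=c_n$, and $\eta_i=\lambda_c/k$ if $z_i=c_{n-1}$.

Let $a$ be the name of the central letter of $G_{n+1}$, and let $b$ be the name of an auxiliary letter occurring once in \eqref{e:pattern}. Put $\alpha=\max(r,|A_1|)+1$, put $\lambda_c=2\alpha$ for $c\neq a,b$, and let $k$ be a large power of $2$. The first equation determines an integer $\lambda_a=k-O(1)$ less than $k$. The second then determines $\lambda_b\geq(\alpha-r)k-O(1)$, with $k\lambda_b$ an integer. So, for large $k$, all the numbers
\[\rho_c=k^2(\lambda_c/2-\alpha)\]
are non-negative integers. With new {\it padding letters} $\pi_1,\pi_2,\ldots$, finitely many in all, we put
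\[V_{c,n}=A_n\,\pi_1\,G_{n-2}\,\pi_2\,G_{n-2}\cdots\pi_{\rho_c}\,G_{n-2}\qquad(n\geq2).\]

\medskip
\noindent{\it The blocks.} Each symbol of a block will have a name and a non-negative integer {\it height}. As a letter, it records only its name and its height modulo $3$, so the alphabet is finite. We write $Y^\uparrow$ for $Y$ with all heights increased by $1$.
\begin{itemize}
\item A padding letter is mapped to itself, at height $0$.
\item Each letter $z$ of level $0$ or $1$ is mapped to $z\,o\cdots o\,z$. Here $z$ has height $0$ and a name of its own, and the symbols $o$, of which there is at least one, have height $1$. The length is given by \eqref{e:len}, except for the auxiliary letters of $A_1$. These get length $3$, apart from one letter occurring once in $A_1$, whose length is chosen so that $|h(A_1)|=\alpha k-1$. This is possible for large $k$, since $\alpha>|A_1|$.
\item For $n\geq2$, we put
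\begin{equation}\label{e:h}
h(c_n)=c\;Y^\uparrow\,\#\,(Y^\uparrow)^R\,c,\qquad Y=h(V_{c,n}),
\end{equation}
where $c$ has height $0$ and $\#$ has height $1$.
\end{itemize}
The recursion is well founded, since $V_{c,n}$ has no letters of level $n$ or more. The lengths \eqref{e:len} follow by induction from \eqref{e:lambda} and from
\[|Y|+1=\alpha k^n+\rho_ck^{n-2}=\lambda_ck^n/2.\]
All blocks are palindromes. They are distinct, since two blocks with the same first letter have different lengths.

\begin{proposition}\label{p:h}
The morphism $h$ satisfies the conditions of Lemma \ref{l:blocks} for every word. Moreover, if a block \eqref{e:h} is written as $XX'$ with $X$ a prefix of $cY^\uparrow$, then $\PL(X')=\PL(X)+1$.
\end{proposition}
\begin{proof}
The heights of adjacent symbols differ by at most $1$, so their difference is determined by the letters. Going outwards from the center of a palindrome, we see that mirror symbols have equal heights. The inner boundaries are exactly the positions between two symbols of height $0$. This proves (i).

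In a block \eqref{e:h}, the central $\#$ is the only $\#$ of height $1$. Hence every palindrome in the block which contains it is centered at it. The graph of the block thus consists of two copies of $\Gamma(cY^\uparrow)$, with mirror positions joined. This gives $\PL(X')=\PL(X)+1$.

Condition (ii) is clear for the empty prefix. Two different blocks with a non-empty common prefix are both of the form \eqref{e:h} and have different lengths. Their heights agree along the common prefix, so this prefix contains neither central $\#$. Now (ii) follows from the equality just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sim}]
Let $u=\lim h(G_n)$. Consider the sequences $h(G_n)$, $h(A_n)$ and $h(A_n)^R$, each with its three shifts of heights modulo $3$. By \eqref{e:pattern}, \eqref{e:len} and \eqref{e:h}, they satisfy Proposition \ref{p:auto}, with explicit recurrences. So, $u$ is $k$-automatic, and its automaton can be computed.

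For $n\geq2$, the word $h(G_{n+1})$ contains both $h(G_n)$ and $h(G_n)^\uparrow$. So, $h(G_{n+2})$ contains all three shifts of $h(G_n)$. Since $A_j$ starts and ends with $G_j$, every word of our family with index at least $n+2$ contains $h(G_n)$. By the recurrences, every long enough $h(G_N)$ is a product of such words with indices at most $n+5$, separated by single letters. Hence $h(G_n)$ occurs in $u$ with bounded gaps, and $u$ is uniformly recurrent.

By \eqref{e:len}, the $M$ copies of $h(G_j)$ which make up $h(G_{j+1})$ start at positions $e(0)k^j,\ldots,e(M-1)k^j$, with integers $0=e(0)<\cdots<e(M-1)=k-1$ independent of $j$. So, the exit position $y$ of $A_n$ corresponds to the position
\[p=(\alpha-1)k^n+\sum_{j<n}e(y_j)k^j\]
of $h(A_n)$. The word $u$ starts with the palindrome $h(G_n)$, of length $k^n-1$. It continues with the block $h(a_{Kn})$, whose first half starts with $c\,h(A_n)^\uparrow$. Here $c$ is the only symbol of height $0$ in that half, so it lies in no longer palindrome there. By Lemma \ref{l:blocks} and Proposition \ref{p:h},
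\[\PPL_u(k^n+p)=1+1+\PL\bigl(h(A_n)(0..p]\bigr)=2+d_{A_n}(0,y^{\out}).\]
With Proposition \ref{p:comp}(c), this is \eqref{e:main} for $u$ and $\ell=1$.

To pass to two letters, number the letters of $u$ by $1,\ldots,q$, take $\ell>3q+4$, and put $w=g(u)$, where
\[g(i)=1\,0^i\,1\,0^{\ell-2i-4}\,1\,0^i\,1.\]
The word $w$ is $2$-automatic and uniformly recurrent. Condition (i) of Lemma \ref{l:blocks} holds for $g$, since the inner boundaries are the midpoints of the factors $11$.

A non-empty common prefix of $g(i)$ and another block is $10^j$ with $0\leq j\leq i$. If $j=0$, the rest of $g(i)$ is not a palindrome. If $j\geq1$, the only non-empty palindromic suffixes of the rest are $1$ and $10^i1$, and deleting either of them leaves a non-palindrome. So, the rest has palindromic length at least $3$, whereas $\PL(10^j)=2$. Thus (ii) holds too, and $\PPL_w(\ell N)=\PPL_u(N)$.
\end{proof}

\begin{theorem}\label{t:cs}
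A language $L\subseteq\{0,1\}^+$ is context-sensitive if and only if there exist a $2$-automatic word $w$, a power $k$ of $2$ and positive integers $C,e_0,e_1$ such that for all $x=x_{n-1}\cdots x_0\in\{0,1\}^+$,
\[x\in L\iff\PPL_w\Bigl(Ck^{2n}+\sum_{j<n}e_{x_j}k^j\Bigr)=\PPL_w(Ck^{2n}).\]
The word $w$ can be chosen binary and uniformly recurrent.
\end{theorem}
\begin{proof}
Context-sensitive languages are those accepted in nondeterministic linear space, and this class is closed under complement \cite{imm,sz}. For an automatic word $w$, the inequality $\PPL_w(N)\leq Q$ can be verified in nondeterministic linear space: guess the cuts one at a time, count them, and test each factor letter by letter with the automaton. Hence so can the equality $\PPL_w(N)=Q$. This proves the ``if'' part.

Conversely, given $L$, consider a machine which guesses $x$ in cells $n-1,\ldots,0$, puts an end marker in cell $n$, and runs a linear bounded automaton for $L$ on a second track. On acceptance, it sweeps from cell $n$ to cell $0$, erasing the marker and writing a new symbol $\langle x_j\rangle$ in each cell $j<n$. Then its head disappears. Cell $0$ never becomes blank after the first step.

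The configuration $\langle x_{n-1}\rangle\cdots\langle x_0\rangle$ is reachable if and only if $x\in L$, and then $n+1$ cells suffice. Apply \eqref{e:main} with $2n+2$ cells to this configuration and to the blank one. By Proposition \ref{p:comp}, we can take $C=\ell\alpha k^2$ and $e_i=\ell e(\langle i\rangle)$.
\end{proof}

\begin{corollary}\label{c:pspace}
There is a uniformly recurrent $2$-automatic binary word $w$ for which it is PSPACE-complete to decide, given $N$ and $Q$ in binary, whether $\PPL_w(N)\leq Q$.
\end{corollary}
\begin{proof}
The problem is in PSPACE by the previous proof. Apply the construction of that proof to a PSPACE-complete context-sensitive language $L$, such as a binary encoding of the true quantified Boolean formulas. A word $x$ of length $n$ is in $L$ if and only if
\[\PPL_w\Bigl(Ck^{2n}+\sum_{j<n} e_{x_j}k^j\Bigr)\leq t_{2n+2}+2.\]
Both numbers are computable from $x$ in polynomial time.
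\end{proof}

\section{Regularity of the palindromic length}\label{s:6}
We now turn to the first part of Question \ref{q}.

\begin{theorem}\label{t:reg}
It is undecidable, given an automaton for a $2$-automatic word $w$, whether $\PPL_w$ is $2$-regular. This remains true if $w$ is known to be binary and uniformly recurrent. More precisely, the set of automata for which $\PPL_w$ is $2$-regular is a complete recursively enumerable set.
\end{theorem}

Non-regularity will follow easily from Theorem \ref{t:sim}. For regularity we must control $\PPL_w$ at {\it every} position, including those in the middle of a computation.

Suppose that $\RR$ is finite, and regard it as a set of positions of each long enough Zimin word. On such a word, put $\omega(x)=d(0,x)$, and let $\iota(x)$ be $0$ for $x\in\RR$ and $1$ otherwise. We call the three Lipschitz functions $0,\omega,\iota$ {\it basic}. The functions $p\iota+q\bar\iota$ with integers $p,q$ are called {\it flat}. Up to an additive constant, these are the functions which are constant on $\RR$, on its mirror image, and on the remaining positions. For large $m$, the restrictions of our functions to the two halves of $Z_{m+1}$ are as follows:
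\begin{equation}\label{e:split}
\omega\to(\omega,\ \bar\omega+1),\qquad\bar\omega\to(\omega+1,\ \bar\omega),\qquad p\iota+q\bar\iota\to(p\iota+q,\ q\bar\iota+p).
\end{equation}

\begin{proposition}\label{p:exit}
Let $\RR$ be finite, let $n$ be large, and let $W$ be $A_n$ or $B_n*T_n$, with delay $t$. Then the exit function of $W[0]$ is $t$, and the exit functions of $W[\omega]$ and $W[\iota]$ are both $t+\iota$.
\end{proposition}
\begin{proof}
By \eqref{e:R} and Proposition \ref{p:comp}, the relation $R(W)$ is reflexive, maps $\RR$ into $\RR$, and relates $0$ to all of $\RR$. Reflexivity settles the case of $W[0]$. The other two exit functions are at least $t$, with equality exactly on $\RR$. They are at most $t+1$: for $\iota$ this follows from reflexivity, and for $\omega$ from Proposition \ref{p:comp}(c).
\end{proof}

By an {\it offset} we mean a number $\nu t_n+\mu$, where the integers $\nu,\mu$ do not depend on $n$. All delays occurring in the construction of $A_{n+1}$ from $A_n$ are offsets. Since $t_n\to\infty$, an offset which stays bounded does not depend on $n$.

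\begin{proposition}\label{p:pieces}
Let $\RR$ be finite and let $E$ be basic. For all large $n$, the restriction of $A_{n+1}[E]$ to a piece $X_i$ of \eqref{e:pattern} is an offset plus one of the following functions, the choice being independent of $n$:
\begin{itemize}
\item $A_n[F]$ with $F$ basic, if $X_i=A_n$;
\item the mirror image of such a function, if $X_i=A_n^R$;
\item $\omega$, $\bar\omega$ or a flat function, if $X_i=G_{n-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
We first treat the successive lifts $W=A_n,A_n^+,\ldots,B_n$. We claim that for every basic $E$, the function $W[E]$ has the stated form on all pieces of $W$. We also claim that its exit function is an offset plus a fixed flat function on each of the copies of $G_{n-1}$ making up the exit. For $A_n$ this follows from Proposition \ref{p:exit} and \eqref{e:split}.

Suppose that the claims hold for $W$. By \eqref{e:lift}, on part $j$ of $W^+$ we have $W^+[E](j,p)=W'[\bar E_j](p)$, where
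\[E_j(x)=\min\{E(0x)+\delta(0,j),\ E(1\bar x)+\delta(1,j)\}.\]
The functions $E_j$ are as follows:
\[
\begin{array}{c|ccccc}
E&E_0&E_1&E_2&E_3&E_4\\ \hline
0&0&0&1&1&1\\
\omega&\omega&\omega+1&\omega+2&\omega+1&\omega+2\\
\iota&\iota&1&2&\iota+1&2
\end{array}
\]
Each of them is a basic function plus a fixed integer. By Proposition \ref{p:concat}(a), $W'[\bar E_j]$ equals $\bar E_j$ on the initial Zimin word and $W[E_j]+1$ on $W$. In particular, part $0$ carries $E_0$, and part $4$ carries the mirror image of the exit function of $W[E_4]+1$. The exit of $W^+$ consists of the exit of part $3$ and of part $4$. So, both claims for $W^+$ follow from those for $W$ and from \eqref{e:split}.

Now consider $B_n*T_n$ with a basic function on its entrance. By Proposition \ref{p:concat}(b), the function on the middle Zimin word is the mirrored exit function of $B_n$ plus $1$. The function on the entrance of $T_n$ is that exit function plus $2$. It is Lipschitz, so its offsets on the different copies of $G_{n-1}$ differ by fixed integers. Formula \eqref{e:infl} then shows that on each piece of $T_n$, the value at $q$ is a common offset plus an integer depending only on the piece and on whether $q\in\RR$, $\bar q\in\RR$, or neither. This is the stated form.

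Finally, by Propositions \ref{p:exit} and \ref{p:concat}(b), each of the $M$ factors $B_n*T_n$ of $A_{n+1}$ has an offset plus a basic function on its entrance. The Zimin words between these factors carry an offset plus $0$ or $\bar\iota$. This covers all the pieces.
\end{proof}

As in \cite{tm,flp}, we prove regularity by showing that the first differences are automatic.

\begin{proposition}\label{p:finite}
If $\RR$ is finite, then $\PPL_w$ is $2$-regular for the word $w$ constructed in Theorem \ref{t:sim}.
\end{proposition}
\begin{proof}
Let $f$ be a Lipschitz function on the positions of a word $X$. The right side of \eqref{e:blocks} extends it to the positions of $h(X)$. Let $D(X,f)$ be the word $h(X)$ in which each symbol is labelled by the increment of this extension across it, which is $-1$, $0$ or $1$. Adding a constant to $f$ does not change $D(X,f)$. Mirroring $X$ and $f$ reverses $D(X,f)$ and negates its labels; we call the result its mirror image. By Lemma \ref{l:blocks}, the words $D(G_n,\omega)$ are prefixes of $u$ labelled by the first differences of $\PPL_u$.

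Consider a block \eqref{e:h} of large level $n$, across which $f$ increases by $\Delta$. By Proposition \ref{p:h}, the minimum in \eqref{e:blocks} is attained at the nearer end of the block. So, the first $c$, the central $\#$ and the last $c$ have labels $1$, $\Delta$ and $-1$. The factor $Y^\uparrow$ is labelled as $D(V_{c,n},d(0,\cdot))$, and $(Y^\uparrow)^R$ as its mirror image.

On the prefix $A_n$ of $V_{c,n}$, the function $d(0,\cdot)$ is $A_n[\omega]$. By Proposition \ref{p:exit}, it equals $t_n+1$ on the whole suffix $G_{n-2}$ of $A_n$. Each $\pi_i$ occurs once in $V_{c,n}$. So, as in Proposition \ref{p:concat}, the function equals $t_n+1+i$ on the copy of $G_{n-2}$ after $\pi_i$. Therefore
\begin{equation}\label{e:D}
D(V_{c,n},d(0,\cdot))=D(A_n,A_n[\omega])\,\pi_1\,D(G_{n-2},0)\cdots\pi_{\rho_c}\,D(G_{n-2},0),
\end{equation}
where every $\pi_i$ has label $1$.

Let $\mathcal X$ consist of the following sequences, with their mirror images and shifts of heights: $D(A_n,A_n[E])$ for basic $E$, and $D(G_n,F)$, where $F$ is $0$, $\omega$, $\bar\omega$, a flat function arising in Proposition \ref{p:pieces}, or a flat function obtained from one of those by \eqref{e:split}. This set is finite.

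We check the hypotheses of Proposition \ref{p:auto}. The lengths are given by \eqref{e:len}. By Proposition \ref{p:pieces}, the labelled images of the pieces of $A_{n+1}$ come from fixed members of $\mathcal X$. By Propositions \ref{p:exit} and \ref{p:pieces}, the values of $A_{n+1}[E]$ at both ends of each piece are offsets. So, the increment $\Delta$ across each letter $z_i$ is a bounded offset, and it does not depend on $n$. The labelled block $h(z_i)$ is then expressed through $\mathcal X$ by \eqref{e:D}, independently of $n$. For $G_{n+1}$ the same argument applies, with \eqref{e:split} used $K$ times.

Thus $u$, labelled by the first differences of $\PPL_u$, is $k$-automatic. By \eqref{e:blocks} for $g$, the $\ell$ differences of $\PPL_w$ inside a block $g(i)$ depend only on $i$ and on its label. So, the first differences of $\PPL_w$ form the image of a $k$-automatic word under a uniform morphism, and their partial sums are $2$-regular.
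\end{proof}

\begin{proposition}\label{p:nonreg}
If $\PPL_w$ is $2$-regular for the word $w$ of Theorem \ref{t:sim}, then $\RR$ is a regular language.
\end{proposition}
\begin{proof}
The sequence $\PPL_w(\ell N)$ is $k$-regular. So, the left side of \eqref{e:main} is a rational function of the string $y$, and so is $\PPL_w(\ell\alpha k^{|y|})$. Their difference takes finitely many values, so its zeros form a regular language. The zeros of length $n\geq2$ are the strings $y$ with $(0,y)\in R_n$. By Proposition \ref{p:comp}, erasing their leading blanks gives exactly $\RR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Given a Turing machine $\mathcal M$, construct a deterministic machine which does the following for $i=1,2,\ldots$. It passes through the configuration $\mathtt p^i\mathtt q^i\star$, where the symbol $\star$ appears at no other time. Then it simulates $i$ steps of $\mathcal M$ on the empty input, and stops forever if $\mathcal M$ has halted. Cell $0$ never becomes blank after the first step. Let $w$ be the word given by Theorem \ref{t:sim}.

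If $\mathcal M$ halts, then $\RR$ is finite, and $\PPL_w$ is $2$-regular by Proposition \ref{p:finite}. Otherwise $\RR\cap\mathtt p^*\mathtt q^*\star=\{\mathtt p^i\mathtt q^i\star:i\geq1\}$ is not regular, and $\PPL_w$ is not $2$-regular by Proposition \ref{p:nonreg}. This reduces the halting problem to ours.

It remains to show that regularity can be confirmed by a finite search, for any $2$-automatic word $w$. Let $\chi(i,j)$ be $1$ if $i<j$ and $w(i..j]$ is a palindrome, and $0$ otherwise. This function is first-order definable from $w$, so we can compute an automaton for it \cite{crs}. Enumerate all pairs consisting of a $2$-regular sequence $f$, given by integer matrices, and an integer-valued automatic function $F(i,j)$. For each pair, test that $f(0)=0$ and that
\[F(i,j)=\chi(i,j)\,(f(j)-f(i))\quad\text{for all }i,j.\]
This is an equality of rational functions, so it is decidable. Test also the decidable first-order statements that $F\leq1$ everywhere and that for each $j>0$ there is an $i$ with $F(i,j)=1$.

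If all tests succeed, then $f(j)=1+\min\{f(i):\chi(i,j)=1\}$ for all $j>0$, so $f=\PPL_w$. Conversely, if $f=\PPL_w$ is $2$-regular, then $\chi(i,j)(f(j)-f(i))$ is rational, and it is bounded by Lemma \ref{l:dist}. Hence it is automatic, and the search succeeds.
\end{proof}

\end{document}
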